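\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\up}{\mathrm{up}}

\begin{document}

\title[Bloch--Carleson measures on the bidisc]{The $p$--Bloch--Carleson measure problem on the bidisc: An explicit criterion and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

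\begin{abstract}
We study the embedding
$$\operatorname{id}:\calB(\D^2)\longrightarrow L^p(\mu),\qquad 0<p<\infty,$$
where $\calB(\D^2)$ is the product Bloch space and $\mu$ is an arbitrary finite measure on the bidisc. We determine its norm, up to powers of an iterated logarithm, by an explicit sum of imbalances of $\mu$ over products of Carleson tents. The main tool is an estimate for two-parameter martingales that needs no commutation of the filtrations. We also show that, in contrast with the disc, a loss is unavoidable. For $p\ge1$, the $\ell^\infty\to\ell^p$ norms of all sign matrices occur as embedding norms. Moreover, two measures can have identically distributed dyadic tent masses while only one of them is Bloch--Carleson.
\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the unit disc and $\T=\partial\D$. We equip the Bloch space $\calB$ with the norm $\|g\|_{\calB}:=\sup_{\D}(1-|z|^2)|(zg)'(z)|$, which is equivalent to the usual one. The Bloch space of the bidisc, $\calB(\D^2)$, consists of the holomorphic functions with
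$$
\|f\|:=\sup_{\D^2}\,(1-|z|^2)(1-|w|^2)\,\bigl|\partial_z\partial_w\bigl(zwf(z,w)\bigr)\bigr|<\infty .
$$
It is the image of $L^\infty$ under the Bergman projection and the dual of the Bergman space $A^1(\D^2)$; see, e.g., \cite{Seh}. Given a finite positive Borel measure $\mu$ on $\D^2$, we ask when
\begin{equation}\label{emb}
\operatorname{id}:\calB(\D^2)\longrightarrow L^p(\mu),\qquad 0<p<\infty,
\end{equation}
is bounded. We write $C_p(\mu)$ for its norm.

In the disc, the problem goes back to Girela, Pel\'aez, P\'erez-Gonz\'alez and R\"atty\"a \cite{GPPR}. They showed that finiteness of the moment of $\log\frac e{1-|z|}$ of order $p/2$ is necessary, and that of order $p$ is sufficient. Bao, Du, Wulan and Zhu \cite{BDWZ} gave descriptions by Green potentials. Hu and Zhou \cite{HZ} then characterized the embedding by a matrix capacity built from dyadic Carleson tents, using Grothendieck's inequality. Very recently, Bao, Sun and Wang \cite{BSW} replaced this capacity by a formula:
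\begin{equation}\label{disc}
\|\operatorname{id}:\calB\to L^p(\mu)\|\simeq\Bigl\|\Bigl(\log\frac e{1-|z|}\Bigr)^{1/2}+\E\sum_{I:\,z\in Q_I}\frac{|\mu(Q_{I_+})-\mu(Q_{I_-})|}{\mu(Q_I)}\Bigr\|_{L^p(\mu)} .
\end{equation}
Here $Q_I$ is the tent over $I$, and $I$ runs through a randomly rotated dyadic system. Further explicit forms are due to Cao, Li and Zhou \cite{CLZ}. On the polydisc, Carleson measures are understood for the Dirichlet space \cite{AMPS,PP}, where the embedding reduces to a positive operator. We know of no counterpart of \eqref{disc} there.

\begin{rem}
The proof of \eqref{disc} meets two obstacles on the bidisc.

First, it views a Bloch function as a dyadic martingale \cite{Mak} and splits it, under $\mu$, into a drift and a centered part. In two variables, the conditional expectations with respect to a general $\mu$ do not commute. Thus hypothesis (F4) of the two-parameter theory \cite{CW} fails.

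Second, its test functions are real parts of holomorphic functions. A product of two such functions in separate variables is in general not the real part of a holomorphic function.
\end{rem}

The \emph{purpose} of this paper is to determine how much of \eqref{disc} survives. The answer has two parts.
\begin{enumerate}
\item For every measure and every $p$, an explicit formula gives $C_p(\mu)$ up to powers of $\log\log$.
\item Such a loss cannot be removed. Arbitrary matrix norms, of the kind that underlie the capacity in \cite{HZ}, are part of the problem on the bidisc.
\end{enumerate}

\subsection{Carleson tents and the associated imbalances}

For an arc $I$ of normalized length $|I|$, let $\zeta_I$ be its midpoint and $I_+,I_-$ its first and second halves. Put
$$
Q_I:=\{\rho\zeta:\zeta\in I,\ 1-|I|\le\rho<1\},\qquad Q_I^{\up}:=Q_I\setminus(Q_{I_+}\cup Q_{I_-}).
$$
Let $\calD,\calD'$ be rotations of the standard dyadic system, with generations $\calD_k,\calD'_l$. For $(z,w)\in\D^2$, define the integers $n,m\ge0$ and the weight $\ell$ by
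$$
2^{-n-1}<1-|z|\le2^{-n},\qquad 2^{-m-1}<1-|w|\le2^{-m},\qquad \ell:=\log(e+n+m).
$$
Thus $\ell\simeq\log\log\frac{e^e}{(1-|z|)(1-|w|)}$. For $k\le n$ and $l\le m$, let $I_k\in\calD_k$ and $J_l\in\calD'_l$ be the arcs with $z\in Q_{I_k}$ and $w\in Q_{J_l}$. Set
$$
a_{IJ}:=\frac{\mu(Q_{I_+}\times Q_J)-\mu(Q_{I_-}\times Q_J)}{\mu(Q_I\times Q_J)},\qquad
b_{IJ}:=\frac{\mu(Q_I\times Q_{J_+})-\mu(Q_I\times Q_{J_-})}{\mu(Q_I\times Q_J)},
$$
with $0/0=0$, and abbreviate $a_{kl}:=a_{I_kJ_l}$, $b_{kl}:=b_{I_kJ_l}$.

\begin{defn}
The \emph{gauge} of $\mu$ with respect to $\calD,\calD'$ is
$$
G_\mu(z,w):=\sum_{k=0}^n\sum_{l=0}^m\Bigl(|a_{kl}|+\frac1{\sqrt{n-k+1}}\Bigr)\Bigl(|b_{kl}|+\frac1{\sqrt{m-l+1}}\Bigr).
$$
\end{defn}

The gauge lies between constant multiples of $\sqrt{(n+1)(m+1)}$ and $(n+1)(m+1)$, which correspond to the two moment conditions of \cite{GPPR}. It depends on the joint behavior of the variables. For example, let $z$ be uniformly distributed at depth $n$, and let the binary digits of $w$ be those of $z$, permuted by $\pi$. For the standard systems, $G_\mu\simeq n^{3/2}+\#\{\text{inversions of }\pi\}$.

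\subsection{Main results}

\begin{thm}[Boundedness]\label{main}
Let $0<p<\infty$, $\kappa=9+3/p$, and let $\mu$ be a finite positive Borel measure on $\D^2$. Then
\begin{equation}\label{maineq}
\Bigl(\E_{\calD,\calD'}\int_{\D^2}\bigl(\ell^{-\kappa}G_\mu\bigr)^p\,d\mu\Bigr)^{1/p}\lesssim C_p(\mu)\lesssim\inf_{\calD,\calD'}\bigl\|\ell^{3/2}G_\mu\bigr\|_{L^p(\mu)},
\end{equation}
where the expectation is over independent uniform rotations. The constants depend only on $p$. If the right side is finite, then \eqref{emb} is compact.
\end{thm}

For a probability measure $\tau$ on $\{\pm1\}^\nu$, put
$$
[\tau]_p:=\sup_{|c_j|\le1}\Bigl(\int\Bigl|\sum_{j=1}^\nu c_js_j\Bigr|^p\,d\tau(s)\Bigr)^{1/p}.
$$
If $\tau$ is the distribution of the rows of a sign matrix, this is its normalized $\ell^\infty\to\ell^p$ norm. Random signs $c_j$ show that $[\tau]_p\gtrsim\sqrt\nu$, and the uniform measure attains this order.

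\begin{thm}[Universality]\label{univ}
Let $1\le p<\infty$. For every large $\nu$ there are $\Lambda>0$ and probability measures $\mu_s$, $s\in\{\pm1\}^\nu$, with disjoint finite supports on which $\ell\simeq\nu\log\nu$, such that the following hold for every $\tau$ and $\mu_\tau:=\sum_s\tau(s)\mu_s$.
\begin{enumerate}
\item $C_p(\mu_\tau)\simeq\Lambda[\tau]_p$.
\item $\|G_{\mu_\tau}\|_{L^p(\mu_\tau)}\gtrsim\Lambda\nu$ for all $\calD,\calD'$.
\end{enumerate}
In particular, the first inequality in \eqref{maineq} fails for every $\kappa<1/2$.
\end{thm}

The next result shows that no other function of the same data does better in the sense of giving an exact criterion.

\begin{cor}\label{nolocal}
Let $1\le p<\infty$ and let $\calD=\calD'$ be the standard system. There are finite measures $\mu,\mu'$ with $C_p(\mu)<\infty$ and $C_p(\mu')=\infty$ such that the array
$\bigl(\mu(Q_{I_k}\times Q_{J_l})\bigr)_{k\le n,\,l\le m}$
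has the same distribution under $\mu$ as the corresponding array of $\mu'$ has under $\mu'$.
\end{cor}

\begin{rem}
We do not claim that the exponents $3/2$ and $\kappa$ are optimal. Our proof of Theorem~\ref{main} is specific to two variables. We do not treat the smaller Bloch space of Timoney \cite{Tim}.
\end{rem}

The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item We show that, under any measure, the drift of a double martingale sum is the \emph{product} of two one-variable drifts, up to lower-order terms.
\item We apply this to Makarov's dyadic expansion and obtain the upper bound.
\item We apply it again to vector-valued increments spanning about $\log(n+m)$ generations. The product structure then allows us to correct the phases of holomorphic test functions in each variable separately.
\end{enumerate}
The one-variable drift decomposition is the idea behind \cite{BSW,CLZ}. Averaging over dyadic systems goes back to \cite{GJ}.

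These steps occupy Sections~\ref{S2}, \ref{S3} and \ref{S4}. Section~\ref{S5} proves Theorem~\ref{univ} and Corollary~\ref{nolocal}. Implicit constants may depend on $p$, but not on the measure or the dyadic systems. We put $\sgn u=u/|u|$ and $\sgn0=0$, coordinatewise for vectors.

\section{A two-parameter martingale estimate}\label{S2}

Let $N=2^L$, where $L\ge1$ is an integer. We say that $X\lesssim Y$ holds \emph{generically} if, for every $q>0$, we have $X\le C_qY$ outside an event of probability at most $C_qN^{-q}$. The constants $C_q$ never depend on $N$, the probability space or the coefficients involved. Any $N^{O(1)}$ such estimates hold generically at the same time, and in proving them we may assume that $N$ is large.

We use a standard self-normalized form of Azuma's inequality.

\begin{lem}\label{azuma}
Let $d_1,\dots,d_N$ be complex martingale differences with $|d_i|\le v_i\le N^2$, where $v_i$ is predictable. Put $V=(N^{-2}+\sum v_i^2)^{1/2}$. Then $|\sum d_i|\lesssim\sqrt L\,V$ generically.
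\end{lem}

\begin{proof}
We may assume that the $d_i$ are real. Hoeffding's lemma gives $\E\exp(\pm\lambda\sum d_i-\frac{\lambda^2}2\sum v_i^2)\le1$. Hence $|\sum d_i|\lesssim\lambda V^2+L/\lambda$ generically, for each fixed $\lambda>0$. Use this for all $\lambda=2^j\sqrt L$ with $|j|\le4L$, and select $2^j\simeq1/V$.
\end{proof}

In the rest of this section, $n,m<N$ are fixed integers, and $\calG_{kl}$ ($0\le k\le n$, $0\le l\le m$) are $\sigma$-algebras increasing in each index. We write $\|\cdot\|_1$ for the $\ell^1$ norm on $\C^M$, where $M=N^{O(1)}$, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing. Let $X_k$ ($k<n$) and $Y_l$ ($l<m$) be random vectors with $\|X_k\|_1,\|Y_l\|_1\le1$. Assume that $X_k$ is $\calG_{k+1,0}$-measurable and $Y_l$ is $\calG_{0,l+1}$-measurable. Put
$$
a_{kl}:=\E[X_k|\calG_{kl}],\quad b_{kl}:=\E[Y_l|\calG_{kl}],\quad A_l:=\sum_{k<n}\|a_{kl}\|_1,\quad B_k:=\sum_{l<m}\|b_{kl}\|_1,
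$$
and
\begin{equation}\label{defS}
S:=\sqrt{(n+1)(m+1)}+\sum_{k=0}^n\frac{B_k}{\sqrt{n-k+1}}+\sum_{l=0}^m\frac{A_l}{\sqrt{m-l+1}} .
\end{equation}
Fix $t\le n$, and let $u_l$ be $\calG_{tl}$-measurable with $\|u_l\|_\infty\le2N$. By Lemma~\ref{azuma}, generically
\begin{equation}\label{one}
\Bigl|\sum_{l<m}\langle u_l,Y_l\rangle-\sum_{l<m}\langle u_l,b_{tl}\rangle\Bigr|\lesssim\sqrt L\Bigl(N^{-2}+\sum_{l<m}\|u_l\|_\infty^2\Bigr)^{1/2}.
\end{equation}
The same holds with the variables interchanged.

\begin{prop}\label{core}
Let $c_{kl}$ be $\calG_{kl}$-measurable bilinear forms on $\C^M$ whose entries have modulus at most $1$. Then, generically,
$$
\Bigl|\sum_{k<n,\,l<m}c_{kl}(X_k,Y_l)-\sum_{k<n,\,l<m}c_{kl}(a_{kl},b_{kl})\Bigr|\lesssim L^{3/2}S .
$$
\end{prop}

\begin{proof}
The difference is $T_1+T_2$, where
$$
T_1=\sum c_{kl}(X_k-a_{kl},Y_l),\qquad T_2=\sum c_{kl}(a_{kl},Y_l-b_{kl}).
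$$
All estimates below hold generically.

\smallskip
\noindent\textit{Estimate of $T_1$.} Let $K_i=\{k\ge0:2^i\le n-k+1<2^{i+1}\}$. The sets $K_i$ with $i\ge1$ partition $\{0,\dots,n-1\}$. If $K_i\ne\emptyset$, then $K_{i-1}$ has $2^{i-1}$ elements, all larger than those of $K_i$. Fix such an $i$, and define $u_l$ by
$$
\langle u_l,\cdot\rangle=\sum_{k\in K_i}c_{kl}(X_k-a_{kl},\cdot).
$$
Each coordinate of $u_l$ is a martingale sum in $k$, so $\|u_l\|_\infty\lesssim\sqrt{L2^i}$. For $t\in K_{i-1}$, the vector $u_l$ is $\calG_{tl}$-measurable, and \eqref{one} gives
$$
\Bigl|\sum_l\langle u_l,Y_l\rangle\Bigr|\lesssim\sqrt{L2^i}\,B_t+L\sqrt{2^i(m+1)} .
$$
Averaging over $t\in K_{i-1}$ and summing over $i$, we obtain $|T_1|\lesssim LS$.

\smallskip
\noindent\textit{Estimate of $T_2$.} Define $K_i'$ in the same way from $m$, and fix $i\ge1$ with $K_i'\neq\emptyset$. For $l\in K'_i$ put
$$
\varrho_{kl}:=\Bigl(N^{-2}+\sum_{l'\in K_i',\ l'\le l}\|a_{kl'}\|_1^2\Bigr)^{1/2},\qquad \varrho_k:=\max_{l\in K_i'}\varrho_{kl}.
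$$
For fixed $k$, the sum over $l\in K'_i$ in $T_2$ is a martingale sum. By Lemma~\ref{azuma}, the contribution of $K'_i$ is therefore $\lesssim\sqrt L\sum_k\varrho_k$.

To bound this, we write $\varrho_k$ as a linear expression with adapted weights. Set $u_{kl}:=\varrho_{kl}^{-1}\|a_{kl}\|_1\,\overline{\sgn a_{kl}}$. Then
$$
\varrho_k\le N^{-1}+\sum_{l\in K'_i}\langle u_{kl},a_{kl}\rangle,\qquad
\sum_{l\in K_i'}\|u_{kl}\|_\infty^2\le\log(N^2\varrho_k^2)\lesssim L .
$$
Let $l\in K_i'$ and $t\in K'_{i-1}$. The vector $u_{kl}$ is measurable for both $\calG_{kl}$ and $\calG_{kt}$. Comparing each of the two sums below with $\sum_k\langle u_{kl},X_k\rangle$ by \eqref{one}, we get
$$
\Bigl|\sum_k\langle u_{kl},a_{kl}\rangle-\sum_k\langle u_{kl},a_{kt}\rangle\Bigr|\lesssim\sqrt L\Bigl(N^{-2}+\sum_k\|u_{kl}\|_\infty^2\Bigr)^{1/2}.
$$
Now sum over $l\in K_i'$ and apply Cauchy--Schwarz in $l$. This yields
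$$
\sum_k\varrho_k\lesssim\sqrt{L2^i}\,A_t+L\sqrt{2^i(n+1)} .
$$
Averaging over $t$ and summing over $i$ gives $|T_2|\lesssim L^{3/2}S$.
\end{proof}

\section{Discretization and the upper bound}\label{S3}

We normalize $\mu(\D^2)=1$. From now on, $n$ and $m$ are again functions of $(z,w)$. The sets
$$
\Omega_N:=\{N/2\le n+m+1<N\},\qquad N=2,4,8,\dots,
$$
partition $\D^2$. On $\Omega_N$ we have $\ell\simeq L$, $1\le G_\mu\lesssim N^2$, and $|f|\lesssim N^2\|f\|$. Dilations do not increase $\|f\|$. By Fatou's lemma, it therefore suffices to prove upper bounds for functions that are holomorphic across the boundary.

\subsection{The dyadic martingale}

Put $h_I:=1_{Q_{I_+}}-1_{Q_{I_-}}$ and
$$
x_k:=\sum_{I\in\calD_k}h_I(z),\qquad y_l:=\sum_{J\in\calD_l'}h_J(w).
$$
Thus $x_k=\pm1$ for $k<n$, and $x_k=0$ for $k\ge n$. Let $\calF_{kl}$ be generated by $x_0,\dots,x_{k-1},y_0,\dots,y_{l-1}$. On $\{n\ge k,\ m\ge l\}$ its atoms are the sets $Q_{I_k}\times Q_{J_l}$, and there
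$$
\E[x_k|\calF_{kl}]=a_{kl},\qquad \E[y_l|\calF_{kl}]=b_{kl}.
$$
We apply Section~\ref{S2} to each fixed pair $n_0,m_0<N$, and keep the conclusion on $\{n=n_0,\ m=m_0\}$. In this way $A_l,B_k,S$ become functions on $\D^2$, and \eqref{one} and Proposition~\ref{core} hold generically on $\Omega_N$. Expanding the product that defines $G_\mu$, we find
\begin{equation}\label{GDS}
G_\mu\simeq D+S,\qquad D:=\sum_{k<n,\,l<m}|a_{kl}b_{kl}| .
\end{equation}

Let $\sigma_I$ be normalized arclength on $I$. Makarov's estimate (\cite{Mak}; see also the proof of \cite[Lemma~2.1]{BSW}) states that
$|g(z)-\int g\,d\sigma_I|\lesssim\|g\|_\calB$ for $z\in\overline{Q_I^{\up}}$.
Consequently, the measures
$$
\lambda_I:=\tfrac12(\sigma_{I_+}-\sigma_{I_-}),\qquad \varepsilon_z:=\sigma_\T+\delta_z-\sigma_{I_n}
$$
act on $\calB$ as uniformly bounded functionals. Telescoping gives
\begin{equation}\label{mak}
\delta_z=\sum_Ih_I(z)\lambda_I+\varepsilon_z .
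\end{equation}
Applying a bounded functional on $\calB$ to one variable of $f$ produces a Bloch function of the other, with the corresponding norm bound. Hence, if $\|f\|\le1$, then \eqref{mak} in both variables yields
\begin{equation}\label{expand}
f(z,w)=\sum_{I,J}c_{IJ}h_I(z)h_J(w)+g_z(w)+\tilde g_w(z)+O(1).
\end{equation}
Here $c_{IJ}=(\lambda_I\otimes\lambda_J)(f)=O(1)$, $g_z=\int f(\zeta,\cdot)\,d\varepsilon_z(\zeta)$, and $\tilde g_w$ is defined symmetrically. Both $g_z$ and $\tilde g_w$ have Bloch norm $O(1)$.

\begin{lem}\label{lower}
The following estimates, and their symmetric versions, hold generically on $\Omega_N$.
\begin{enumerate}
\item If $t<N$ and $\|g_I\|_\calB\le1$ for $I\in\calD_t$, then $|g_{I_t}(w)|\lesssim B_t+\sqrt{L(m+1)}$ where $n\ge t$.
\item $B_k\lesssim\sqrt L\,S$ for all $k\le n$.
\item Suppose that $\|g_z\|_\calB\le1$ for all $z$, and that $\|g_z-g_{z'}\|_\calB\le|z-z'|/|I|$ whenever $z,z'\in Q_I^{\up}$. Then $|g_z(w)|\lesssim\sqrt L\,S$.
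\end{enumerate}
\end{lem}

\begin{proof}
For (1), expand $g_I$ by \eqref{mak} and apply \eqref{one}.

For (2), apply \eqref{one} with $u_l=\sgn b_{kl}$, once for $t=k$ and once for each $t\geq k$. Taking $t=n$, we get $B_k\le B_n+O(\sqrt{L(m+1)})$, and $B_n\le S$.

For (3), choose in each $Q_I^{\up}$ an $|I|/N$-net $(z_{I,i})$ with $O(N^2)$ points. Replacing $z$ by the nearest net point changes $g_z(w)$ by $O((m+1)/N)=O(1)$. Now apply (1) to the families $(g_{z_{I,i}})_{I\in\calD_t}$ for all $i$ and $t$, and take $t=n$.
\end{proof}

\subsection{Proof of the second inequality in \eqref{maineq}}

Let $\|f\|\le1$. By Proposition~\ref{core}, the double sum in \eqref{expand} is generically $\lesssim D+L^{3/2}S$. For $z,z'\in Q_I^{\up}$ we have $\varepsilon_z-\varepsilon_{z'}=\delta_z-\delta_{z'}$, a functional of norm $\lesssim|z-z'|/|I|$. Thus Lemma~\ref{lower}(3) applies to $g_z$ and $\tilde g_w$. By \eqref{GDS}, $|f|\lesssim L^{3/2}G_\mu$ generically on $\Omega_N$. Taking $q=2p+1$, we obtain
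$$
\int_{\Omega_N}|f|^p\,d\mu\lesssim\int_{\Omega_N}(\ell^{3/2}G_\mu)^p\,d\mu+N^{-1}.
$$
Since $G_\mu\ge1$, summation over $N$ proves the inequality. If the right side of \eqref{maineq} is finite, the tails of this sum tend to zero uniformly in $f$. Montel's theorem then gives compactness. \qed

\section{The lower bound}\label{S4}

Assume that $C_p:=C_p(\mu)<\infty$; note that $C_p\ge1$. Fix $N$ and put $r:=QL$, where $Q\ge8p+12$ is a fixed multiple of $4$. All arcs in this section have generation at most $N$.

Call $z$ \emph{good} if, for every $k\le N$, its angular distance to the endpoints of the arcs in $\calD_k$ is at least $2^{-k-r/4}$. Let $\Omega_N^*$ be the part of $\Omega_N$ where both coordinates are good. A given point fails to be good for a proportion $O(N^{1-Q/4})$ of the rotations. Therefore
\begin{equation}\label{bad}
\E_{\calD,\calD'}\int_{\Omega_N\setminus\Omega_N^*}G_\mu^p\,d\mu\lesssim1 .
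\end{equation}
We now fix $\calD,\calD'$ and write $\|\cdot\|_*$ for the quasi-norm of $L^p(\Omega_N^*,\mu)$. The exceptional sets of generic estimates, taken with $q=2p$, contribute $O(1)$ to $\|G_\mu\|_*$. We discard them without further comment.

\subsection{Test functions}

Call a finite family $(\phi_\alpha)$ of holomorphic functions a \emph{$K$-system} if $\sum_\alpha(1-|z|^2)|(z\phi_\alpha)'(z)|\le K$ on $\D$. For a $K$-system $(\phi_\alpha)$ and a $K'$-system $(\psi_\beta)$,
$$
\Bigl\|\sum c_{\alpha\beta}\,\phi_\alpha(z)\psi_\beta(w)\Bigr\|\le KK'\sup|c_{\alpha\beta}| .
$$
For $I\in\calD_k$, put $\rho_k:=1-2^{-k-r/2}$ and
$$
\Phi_I(z):=\frac{|I|^2}{(1-(1-|I|)\overline{\zeta_I}z)^2},\qquad
\Psi_I(z):=\int_\T\frac{\zeta+\rho_kz}{\zeta-\rho_kz}\,(1_{I_+}-1_{I_-})(\zeta)\,d\sigma_\T(\zeta).
$$
If $r\le k\le n-r$ and $I\subseteq I_{k-r}$, set
$$
\Psi_I^*(z):=h_I(z)+i\operatorname{Im}\Psi_I(\zeta_{I_{k+r}}).
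$$
Otherwise set $\Psi_I^*(z):=0$. Thus $\Psi^*_I(z)$ depends only on $x_0,\dots,x_{k+r-1}$. The same notation is used for $\calD'$.

\begin{lem}\label{test}
\begin{enumerate}
\item $(\Phi_I)$ is an $O(1)$-system, and $|\Phi_I|\gtrsim1$ on $Q_I$.
\item $(\Psi_I)$ is an $O(L)$-system, and $\sum_I|\Psi_I'(z)|\lesssim L/(1-|z|)$. Moreover,
$$\sum_{I\in\calD_k}|\Psi_I(z)|\lesssim\min(L,2^{n-k}),\qquad \sum_{I\in\calD_k}|\Psi^*_I(z)|\lesssim L.$$
\item If $z$ is good and $r\le k\le n-r$, then $\sum_{I\in\calD_k}|\Psi_I(z)-\Psi_I^*(z)|\lesssim2^{-r/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_I$ be the angular distance from $z$ to $I$. The denominator of $\Phi_I$ is comparable to $(|I|+1-|z|+s_I)^2$. Summing over each generation and then over $k$ gives (1).

Put $\delta:=1-\rho_k|z|\simeq2^{-k-r/2}+1-|z|$. At angular distance $s$ from $z$, the kernel of $\Psi_I$ is $O((\delta+s)^{-1})$, and each derivative costs a further factor $(\delta+s)^{-1}$. The function $1_{I_+}-1_{I_-}$ has mean zero. Hence, on $\overline\D$,
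\begin{equation}\label{ker}
|\Psi_I|\lesssim\min\Bigl\{\frac{|I|^2}{(\delta+s_I)^2},\ \log\Bigl(2+\frac{|I|}\delta\Bigr)\Bigr\},\qquad
\sum_{I\in\calD_k}|\Psi_I'|\lesssim\min\Bigl\{\frac1\delta,\frac{2^{-k}}{\delta^2}\Bigr\}.
\end{equation}
The first bound gives the displayed estimates in (2). The second gives
$$
(1-|z|)\sum_I|\Psi'_I|\lesssim\sum_k\min(2^{k+r/2-n},1,2^{n-k})\lesssim L,
$$
and (2) follows.

In (3) we have $\delta\simeq2^{-k-r/2}$, and there are three errors. First, $\operatorname{Re}\Psi_I$ is a Poisson integral, and the Poisson kernel at $\rho_kz$ has mass $\lesssim2^{-r/4}$ outside $I_{k+1}$. Thus $\sum_I|\operatorname{Re}\Psi_I-h_I|\lesssim2^{-r/4}$. Second, the arcs $I\not\subseteq I_{k-r}$ have $s_I\ge2^{-k+3r/4}$, so by \eqref{ker} they contribute $O(2^{-3r/4})$. Third, $|z-\zeta_{I_{k+r}}|\lesssim2^{-k-r}$, so by \eqref{ker} moving $z$ to this point costs $O(2^{-r/2})$.
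\end{proof}

\subsection{The lower-order terms}

Test \eqref{emb} on $\sum\pm\Phi_I(z)\Phi_J(w)$ with independent random signs. Khintchine's inequality gives $\|\sqrt{(n+1)(m+1)}\|_*\lesssim C_p$. Next put $g_I:=\sum_J(\sgn b_{IJ})\Psi_J$, and test on $\sum_I\pm\Phi_I(z)g_I(w)$, which has norm $O(L)$. This gives
$$
\Bigl\|\Bigl(\sum_{k\le n}|g_{I_k}(w)|^2\Bigr)^{1/2}\Bigr\|_*\lesssim LC_p .
$$
For good $w$, Lemma~\ref{test} shows that $\sum_J|\operatorname{Re}\Psi_J(w)-h_J(w)|\lesssim L^2$. Together with \eqref{one}, this implies $B_k\le|g_{I_k}(w)|+O(L^2\sqrt{m+1})$ generically on $\Omega^*_N$. By Cauchy--Schwarz,
$$
\sum_k\frac{B_k}{\sqrt{n-k+1}}\lesssim\sqrt L\Bigl(\sum_kB_k^2\Bigr)^{1/2}.
$$
The terms $A_l$ are symmetric, so
\begin{equation}\label{Sbound}
\|S\|_*\lesssim L^{5/2}C_p .
\end{equation}

\subsection{The product of the drifts}

All pointwise estimates in this subsection hold generically on $\Omega_N^*$. By Lemma~\ref{lower}(2), the terms of $D$ with $k\notin[r,n-r]$ or $l\notin[r,m-r]$ sum to $O(L^{3/2}S)$. Split the remaining terms into $4r^2$ classes
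$$
k=k_\alpha:=k_0+2r\alpha,\qquad l=l_\beta:=l_0+2r\beta,\qquad r\le k_0,l_0<3r .
$$
Fix a class, and let $D'$ be its part of $D$. Let $n'$ be the number of $\alpha\ge0$ with $k_\alpha\le n-r$, and define $m'$ likewise. We may assume $n',m'\ge1$, since otherwise $D'=0$. We shall construct $F$, depending only on the class, such that
\begin{equation}\label{goal}
\|F\|\lesssim L^2,\qquad D'\le|F|+O(L^4S).
\end{equation}

Put $\calG_{\alpha\beta}:=\calF_{k_\alpha-r,\,l_\beta-r}$. Let $X_\alpha\in\C^{2^r}$ list, in order, the values $\Psi_I^*(z)$ for the $2^r$ arcs $I\in\calD_{k_\alpha}$ contained in $I_{k_\alpha-r}$; put $X_\alpha=0$ if $n<k_\alpha+r$. Define $Y_\beta$ in the same way. After division by $O(L)$, these vectors satisfy the hypotheses of Section~\ref{S2}, which we use for each fixed value of $(n',m')$. Write
$$
\hat a_{\alpha\beta}:=\E[X_\alpha|\calG_{\alpha\beta}],\qquad \hat b_{\alpha\beta}:=\E[Y_\beta|\calG_{\alpha\beta}],\qquad
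\hat D:=\sum_{\alpha<n',\,\beta<m'}\|\hat a_{\alpha\beta}\|_1\|\hat b_{\alpha\beta}\|_1 .
$$
Each pair $(I,J)\in\calD_{k_\alpha}\times\calD'_{l_\beta}$ lies below exactly one product of tents that is an atom of $\calG_{\alpha\beta}$. On these atoms, $\calG_{\alpha\beta}$-measurable matrices are thus the same as arrays $(c_{IJ})$. We take all coefficients to be zero on the other atoms.

\medskip
\noindent\textit{Claim 1.} For all $\calG_{\alpha\beta}$-measurable $c_{\alpha\beta}$ with entries bounded by $1$,
\begin{equation}\label{vec}
\sum_{\alpha<n',\,\beta<m'}c_{\alpha\beta}(X_\alpha,Y_\beta)=\sum_{\alpha<n',\,\beta<m'}c_{\alpha\beta}(\hat a_{\alpha\beta},\hat b_{\alpha\beta})+O(L^4S).
\end{equation}
The same holds with all four vectors replaced by their real parts.

\smallskip
\noindent\textit{Proof of Claim 1.} Fix $\alpha\le n'$ and put $t=k_\alpha-r$, so that $t\le n$. Let $\hat B_\alpha:=\sum_{\beta<m'}\|\hat b_{\alpha\beta}\|_1$. The coordinates of the vectors $\overline{\sgn\hat b_{\alpha\beta}}$ form an array $u_{IJ}$, with $I\in\calD_t$ and $J\in\bigcup_\beta\calD'_{l_\beta}$. The functions $g_I:=\sum_Ju_{IJ}\Psi_J$ have Bloch norm $O(L)$. By Lemma~\ref{test} and \eqref{one},
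$$
g_{I_t}(w)=\sum_{\beta<m'}\langle\overline{\sgn\hat b_{\alpha\beta}},Y_\beta\rangle+O(L)=\hat B_\alpha+O(L^{3/2}\sqrt{m+1}).
$$
Lemma~\ref{lower}(1) now gives $\hat B_\alpha\lesssim LB_t+L^{3/2}\sqrt{m+1}$. Since $n-t+1\le2r(n'-\alpha+1)$, it follows that
$$
\sum_{\alpha\le n'}\frac{\hat B_\alpha}{\sqrt{n'-\alpha+1}}\lesssim L^{3/2}S .
$$
The symmetric estimate also holds. Hence the quantity \eqref{defS} for the normalized vectors is $O(L^{1/2}S)$, and Proposition~\ref{core} gives the error $L^2\cdot L^{3/2}\cdot L^{1/2}S$. Taking real parts only decreases the norms of the drifts.

\medskip
\noindent\textit{Claim 2.} $D'\le\hat D+O(L^4S)$.

\smallskip
\noindent\textit{Proof of Claim 2.} By the scalar case of Proposition~\ref{core},
$$
D'=\sum\sgn(a_{kl}b_{kl})\,x_ky_l+O(L^{3/2}S),
$$
where the sum runs over the indices of $D'$. This sum equals $\sum c_{\alpha\beta}(\operatorname{Re}X_\alpha,\operatorname{Re}Y_\beta)$ for the array $c_{IJ}=\sgn(a_{IJ}b_{IJ})$. Apply Claim 1 to the real parts.

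\medskip
\noindent\textit{Claim 3.} There is $F$ with $\|F\|\lesssim L^2$ and $F=\hat D+O(L^4S)$.

\smallskip
\noindent\textit{Proof of Claim 3.} Take $c_{\alpha\beta}:=\overline{\sgn\hat a_{\alpha\beta}}\otimes\overline{\sgn\hat b_{\alpha\beta}}$, so that the main term on the right of \eqref{vec} is $\hat D$. With the corresponding array $(c_{IJ})$, put
$$
F(z,w):=\sum_{I,J}c_{IJ}\Psi_I(z)\Psi_J(w).
$$
Then $\|F\|\lesssim L^2$. Consider first the terms in which $I$ has generation at most $n-r$ and $J$ has generation at most $m-r$. By Lemma~\ref{test}, their sum differs from the left side of \eqref{vec} by $O(N^2L2^{-r/4})=O(1)$.

Next, let $g_z(w)$ be the sum of all terms in which $I$ has generation greater than $n-r$. The generations in our class are $2r$ apart, so $\sum|\Psi_I(z)|\lesssim L$ over these $I$. By Lemma~\ref{test}(2), a constant multiple of $L^{-2}g_z$ satisfies the hypotheses of Lemma~\ref{lower}(3). Hence $|g_z(w)|\lesssim L^{5/2}S$. The symmetric sum is bounded in the same way, and the terms counted twice total $O(L^2)$. The claim now follows from \eqref{vec}.

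\subsection{Proof of the first inequality in \eqref{maineq}}

Claims 2 and 3 give \eqref{goal}. With \eqref{Sbound}, this shows that $\|D'\|_*\lesssim L^{13/2}C_p$. Adding the $O(L^2)$ classes and using \eqref{GDS} and \eqref{bad}, we obtain
$$
\E_{\calD,\calD'}\int_{\Omega_N}G_\mu^p\,d\mu\lesssim L^{13p/2+2\max(p,1)}\,C_p^p .
$$
Multiply by $L^{-\kappa p}=L^{-9p-3}$ and sum over $L\ge1$. The series converges, and Theorem~\ref{main} is proved. \qed

\section{Sign matrices and atomic examples}\label{S5}

Here $1\le p<\infty$, and the dyadic systems are standard unless stated otherwise. The idea is to create $\nu$ groups of coefficients, each contributing about $\Lambda$. The $j$th contribution is correlated with a sign $s_j$, but the coefficients that produce it carry almost no information about $s$.

\subsection{The construction}

A string $x\in\{\pm1\}^n$ determines the point $z=(1-2^{-n})\zeta_I$, where $I\in\calD_n$ is the arc with digits $x_0,\dots,x_{n-1}$. Binary expansion of the argument gives
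\begin{equation}\label{digits}
z^{2^k}=ix_k\prod_{k<t<n}\exp\bigl(-\pi i\,2^{k-t-1}x_t\bigr)+O(2^{k-n}),\qquad k<n .
\end{equation}
In the same way, $y\in\{\pm1\}^m$ determines $w$.

Let $H$ be the power of two with $\nu\le H<2\nu$. For $1\le j\le\nu$, put
$$
m_j:=H^{4\nu-j},\qquad n_j:=H^{8\nu+2j},\qquad \Lambda:=m_j\sqrt{n_j}=H^{8\nu}.
$$
Define $d$ and $r$ by $2^d=H^{8\nu}$ and $2^r=H^{20\nu}$. We use strings of the form
\begin{align*}
x&=(\text{prefix},\ \text{key}_\nu,\text{block}_\nu,\ \dots,\ \text{key}_1,\text{block}_1),\\
y&=(\text{prefix},\ \text{pad}_1,\text{copy}_1,\ \dots,\ \text{pad}_\nu,\text{copy}_\nu),
\end{align*}
with the following parts.
\begin{itemize}
\item The prefix consists of $\nu-1$ digits $+1$ followed by one digit $-1$.
\item Key $j$ has $m_j$ free digits. Copy $j$ is its negative and occupies a set of positions $K'_j$.
\item Block $j$ has $n_j$ free digits and occupies a set of positions $K_j$.
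\item Pad $j$ has free digits $\omega_1,\dots,\omega_d,\omega_0$, in this order, each followed by $r$ digits $+1$.
\end{itemize}
Thus $n\simeq n_\nu$, $m\simeq m_1$ and $\ell\simeq\nu\log\nu$. For large $\nu$, the prefix and pads of $y$ occupy at most $m_\nu$ positions. Let $\mu_*$ be the uniform probability on the resulting points, with expectation $\E_*$.

Assign subsets $T(k)\subseteq\{1,\dots,d\}$ to the positions $k\in K_j$, using every subset equally often. With the digits of pad $j$, set
$$
\epsilon_k:=\omega_0\prod_{t\in T(k)}\omega_t,\qquad u_j:=\sgn\sum_{k\in K_j,\ k\ne\max K_j}\epsilon_kx_k\in\{\pm1\}.
$$
The sign $u_j$ depends only on block $j$ and pad $j$, and it is odd both in the block and in $\omega_0$. Define
$$
\mu_s:=\prod_{j=1}^\nu(1+s_ju_j)\,\mu_* .
$$
This is the uniform probability on $\{u_1=s_1,\dots,u_\nu=s_\nu\}$; we write $\E_s$ for its expectation. Under $\mu_s$, the keys are uniform and independent of the blocks and pads. Given the keys and pads, the blocks are independent, with densities $1+s_ju_j\le2$.

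The next lemma is a variant of the inner-product extractor estimate of \cite{CG}.

\begin{lem}\label{extract}
If $\phi$ depends only on block $j$, $\psi$ depends only on pad $j$, and $|\phi|,|\psi|\le1$, then $|\E_*[\phi\psi u_j]|\lesssim2^{-d/2}$.
\end{lem}

\begin{proof}
Let $v_\omega:=\sgn\sum_{k\in K_j}\epsilon_kx_k$. It equals $u_j$ unless the sum vanishes, which has probability $O(n_j^{-1/2})=O(2^{-d/2})$. Fix $\omega_0$. For different $\omega,\omega'$, the signs $\epsilon_k$ agree at exactly half of the positions. The two sums are therefore $P+P'$ and $P-P'$, with $P,P'$ independent and identically distributed. Exchanging $P$ and $P'$ shows that $v_\omega\perp v_{\omega'}$. By Bessel's inequality, the mean of $|\E[\phi v_\omega]|^2$ over $\omega$ is at most $2^{-d}$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{univ}(1)}

Let $\|f\|\le1$ and use \eqref{expand}. Put $p_0=\max(p,2)$. Suppose that $v_k$ depends only on $w$ and $x_0,\dots,x_{k-1}$. Conditioning on the keys, the pads and the blocks of index greater than $j$, and using Azuma's inequality with the density bound, we get
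\begin{equation}\label{block}
\Bigl\|\sum_{k\in K_j}v_kx_k\Bigr\|_{L^{p_0}(\mu_s)}\lesssim\sqrt{n_j}\,\sup_k\|v_k\|_\infty .
\end{equation}
We have $|g_z(w)|\lesssim m$. By \eqref{mak} and \eqref{block}, $\tilde g_w(z)$ has $L^{p_0}(\mu_s)$ norm $O(m_1+\sqrt{n_\nu})$. Both are $O(\Lambda)$. In the double sum $\sum c_{kl}x_ky_l$, each of the following four parts also has norm $O(\Lambda)$.
\begin{enumerate}
\item[(a)] \emph{$k$ lies in the prefix or a key.} There are $O(m_1^2)=O(\Lambda)$ such terms.
\item[(b)] \emph{$k$ lies in a block and $l$ in the prefix or a pad.} By \eqref{block}, the norm is $\lesssim m_\nu\sum_j\sqrt{n_j}\lesssim\Lambda$.
\item[(c)] \emph{$k\in K_j$ and $l\in K'_{j'}$ with $j'>j$.} By \eqref{block}, the norm is $\lesssim\sum_{j<j'}m_{j'}\sqrt{n_j}\lesssim\Lambda\nu/H\leq\Lambda$.
\item[(d)] \emph{$k\in K_j$ and $l\in K'_{j'}$ with $j'<j$.} Fix $j$ and write this part as $\sum_lU_ly_l$, where $U_l=\sum_{k\in K_j}c_{kl}x_k$. The keys of index less than $j$ come after block $j$. Hence, given all the other free digits, this is a martingale sum in $l$. Burkholder's inequality and \eqref{block} bound its norm by $O(\sqrt{m_1n_j})$. The sum over $j$ is $O(\Lambda\sqrt{m_1}/m_\nu)=O(\Lambda)$.
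\end{enumerate}
What remains is $\Lambda\sum_jZ_j$, where
$$
Z_j:=\Lambda^{-1}\sum_{k\in K_j,\ l\in K'_j}c_{kl}x_ky_l .
$$
By \eqref{block}, $Z_j$ has bounded $L^{p_0}(\mu_s)$ norm. Let $\gamma_j$ be the uniform average of $Z_ju_j$ over block $j$. Then $\gamma_j=O(1)$. It does not depend on $s$, and it is a function only of the keys, the blocks of index $>j$, and the pads of index $\le j$.

The uniform average of $Z_j$ over block $j$ is zero. So, given the keys, the pads and the blocks of index $>j$, the $\mu_s$-mean of $Z_j$ is $s_j\gamma_j$. Burkholder's inequality yields
\begin{equation}\label{red}
\Bigl\|f-\Lambda\sum_js_j\gamma_j\Bigr\|_{L^p(\mu_s)}\lesssim\Lambda\sqrt\nu .
\end{equation}

Round each $\gamma_j$ to a point $\tilde\gamma_j\in\nu^{-1}\mathbb Z[i]$ at distance at most $1/\nu$. The vector $\tilde\gamma$ takes at most $(C\nu)^{2\nu}$ values. The indicator $\chi$ of one value is a product $\prod_j\chi_j$, where $\chi_j$ depends on the same variables as $\gamma_j$. We have
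$$
\E_s\chi-\E_*\chi=\sum_{\emptyset\ne U\subseteq\{1,\dots,\nu\}}\pm\,\E_*\Bigl[\chi\prod_{t\in U}u_t\Bigr].
$$
Pick $t\in U$ and freeze everything except block $t$ and pad $t$. The factors $\chi_j$ with $j<t$ do not depend on pad $t$, and those with $j\ge t$ do not depend on block $t$. By Lemma~\ref{extract}, each term is $O(H^{-4\nu})$. For large $\nu$, the laws of $\tilde\gamma$ under $\mu_s$ and $\mu_*$ therefore differ by at most $2^{-\nu}$ in total variation. Hence
$$
\int\E_s\Bigl|\sum_js_j\tilde\gamma_j\Bigr|^p\,d\tau(s)\le\E_*\int\Bigl|\sum_js_j\tilde\gamma_j\Bigr|^p\,d\tau(s)+O(\nu^p2^{-\nu})\lesssim[\tau]_p^p .
$$
Together with \eqref{red} and $[\tau]_p\gtrsim\sqrt\nu$, this proves $C_p(\mu_\tau)\lesssim\Lambda[\tau]_p$.

\subsection{The lower bound in Theorem~\ref{univ}(1)}

Let key $j$ start at position $k_j$ and copy $j$ at position $l_j$. By \eqref{digits}, on the support of $\mu_*$,
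\begin{equation}\label{Vj}
V_j(z,w):=\sum_{0\le t<m_j}z^{2^{k_j+t}}w^{2^{l_j+t}}=m_j+O(1).
\end{equation}
Likewise, $w^{2^l}=y_l+O(2^{-r})$ at each free position $l$ of a pad. So for $k\in K_j$ there is a monomial $P_k$ of degree less than $2^{l_j}$ with $P_k(w)=\epsilon_k+O(d2^{-r})$. For $|c_j|\le1$, define
$$
W_j:=\sum_{k\in K_j}z^{2^k}P_k(w),\qquad f:=\sum_jc_jV_jW_j .
$$
The polynomial $f$ has at most one monomial with bidegree in each box $[2^k,2^{k+1})\times[2^l,2^{l+1})$, and its coefficients are bounded by $1$. Hence $\|f\|\lesssim1$.

For $k\in K_j$, let $e_k$ be the main term in \eqref{digits} with the product restricted to $t\in K_j$. Then $W_j=\tilde W_j+O(1)$, where $\tilde W_j:=\sum_{k\in K_j}\epsilon_ke_k$. The $e_k$ are orthonormal and have mean zero. Thus $\E_*\tilde W_j=0$ and $\E_s|\tilde W_j|\le2\sqrt{n_j}$.

Expand $e_k$ in Walsh functions. Its linear part is $i\vartheta_kx_k$, where $2/\pi\le\vartheta_k\le1$, and its coefficients of degree $h$ have total modulus $O(2^{-h})$. The linear coefficients of $u_j$, at positions $k\ne\max K_j$, are $\epsilon_k$ times a common positive number comparable to $n_j^{-1/2}$. By symmetry and Parseval, its coefficients of degree $h\le n_j-1$ have modulus at most $\binom{n_j-1}h^{-1/2}$. So the nonlinear terms contribute $O(1/n_j)$ to $\E_*[\epsilon_ke_ku_j]$. It follows that $\xi_j:=\E_*[\tilde W_ju_j]$ satisfies $|\xi_j|\simeq\sqrt{n_j}$.

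Since $\E_s\tilde W_j=s_j\xi_j$, we obtain from \eqref{Vj}
$$
\E_sf=\sum_jc_jm_j\xi_js_j+O\Bigl(\sum_j(m_j+\sqrt{n_j})\Bigr)=\sum_jc_jm_j\xi_js_j+O(\Lambda).
$$
Here $|m_j\xi_j|\simeq\Lambda$. By Jensen's inequality, $\|f\|_{L^p(\mu_\tau)}\ge\|\E_sf\|_{L^p(\tau)}$. Taking the supremum over $(c_j)$ gives $C_p(\mu_\tau)\gtrsim\Lambda([\tau]_p-C)$. For large $\nu$, this is $\gtrsim\Lambda[\tau]_p$. \qed

\subsection{Proof of Theorem~\ref{univ}(2)}

Now let $\calD,\calD'$ be arbitrary. For $t\in K_j$ and $I\in\calD_t$, put $g_I:=V_j(\zeta_I,\cdot)$. This is a lacunary polynomial with $\|g_I\|_\calB\lesssim1$. Since $t\ge k_j+m_j$, we have $g_{I_t}(w)=V_j(z,w)+O(1)=m_j+O(1)$ on the support of $\mu_\tau$.

Apply Lemma~\ref{lower}(1) with $N\simeq n$, noting that $\sqrt{L(m+1)}=o(m_\nu)$. On a set of $\mu_\tau$-measure at least $1/2$, we get $B_t\gtrsim m_j$ for all $j$ and all $t\in K_j$. For these $t$ we also have $n-t+1\lesssim n_j$. On that set, therefore,
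$$
G_{\mu_\tau}\gtrsim S\gtrsim\sum_jm_j\sqrt{n_j}=\Lambda\nu .
$$
For uniform $\tau$, part (1) gives $C_p(\mu_\tau)\simeq\Lambda\sqrt\nu$. Since $\ell\simeq\nu\log\nu$, the final assertion follows. \qed

\subsection{Proof of Corollary~\ref{nolocal}}

Let $\nu=2^t-1$. Call $\tau$ \emph{admissible} if it is uniform on a set of $2^t$ sign vectors, and any $t$ consecutive coordinates map this set bijectively onto $\{\pm1\}^t$. We use two examples.
\begin{itemize}
\item Let $\tau_t$ be given by the simplex code: $s_j=(-1)^{\lambda(\gamma^j)}$, where $\gamma$ generates $\mathbb F_{2^t}^\times$ and $\lambda$ is a random $\mathbb F_2$-linear functional. The $s_j$ are orthonormal, so $[\tau_t]_p\le\nu^{1-1/\max(p,2)}$.
\item Let $\tau_t'$ be uniform on the vectors of period $t$. Taking $c_j=1$ gives $[\tau'_t]_p\gtrsim\nu/\sqrt t$.
\end{itemize}

We claim that the array of masses of $\mu_\tau$ has the same law for every admissible $\tau$. Consider a point in the support of $\mu_s$, where $\tau(s)>0$, and let $R=Q_{I_k}\times Q_{J_l}$. Let $j$ be the largest index of a block not contained in the first $k$ digits of $x$. Let $j'$ be the largest index of a pad whose digit $\omega_0$ is among the first $l$ digits of $y$. Either index is $0$ if there is none.

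Under $\mu_*$ conditioned on $R$, the signs $u_1,\dots,u_\nu$ are independent. Those with index in $(j,j']$ are equal to the corresponding coordinates of $s$. The sign $u_j$ has some mean $\beta$ (we put $\beta=0$ if $j=0$), and all the others have mean zero. With $h:=\max(j'-j,0)$, admissibility gives
$$
\frac{\mu_\tau(R)}{\mu_*(R)}=
\begin{cases}
1,&h<t,\\
2^{h-t}(1+s_j\beta),&h\ge t.
\end{cases}
$$
The mass $\mu_*(R)$ and the numbers $j,h$ depend only on $(k,l)$. Reversing suitable digits $\omega_0$ carries $\mu_s$ to any other $\mu_{s'}$ and preserves all the products $s_j\beta$. This proves the claim.

Finally, let $\Lambda_t$ be the constant $\Lambda$ for $\nu=2^t-1$, and put $\eta_t:=t^{-2}(\Lambda_t[\tau_t]_p)^{-p}$. Summing over large $t$, define
$$
\mu:=\sum_t\eta_t\,\mu_{\tau_t},\qquad \mu':=\sum_t\eta_t\,\mu_{\tau'_t}.
$$
Because of the prefixes, a set $Q_{I_k}\times Q_{J_l}$ containing a point of one summand either meets no other summand, or contains entirely every summand that it meets. In the second case, those summands are the same for $\mu$ and $\mu'$. So the two arrays have the same distribution. By Theorem~\ref{univ}(1),
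$$
C_p(\mu)^p\lesssim\sum_tt^{-2}<\infty,\qquad
C_p(\mu')^p\gtrsim\sup_t\,t^{-2}\Bigl(\frac{[\tau'_t]_p}{[\tau_t]_p}\Bigr)^p=\infty .
$$
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AMPS} N. Arcozzi, P. Mozolyako, K.-M. Perfekt and G. Sarfatti, \emph{Bi-parameter potential theory and Carleson measures for the Dirichlet space on the bidisc}, arXiv:1811.04990.

\bibitem{BDWZ} G. Bao, J. Du, H. Wulan and K. Zhu, \emph{Carleson measures for the Bloch space}, Studia Math. 277 (2024), 99--122.

\bibitem{BSW} G. Bao, F. Sun and Z. Wang, \emph{Carleson measures for the Bloch space}, arXiv:2612.26565.

\bibitem{CW} R. Cairoli and J. B. Walsh, \emph{Stochastic integrals in the plane}, Acta Math. 134 (1975), 111--183.

\bibitem{CLZ} W. Cao, S. Li and M. Zhou, \emph{Carleson measures for the Bloch space and BMOA}, arXiv:2612.29046.

\bibitem{CG} B. Chor and O. Goldreich, \emph{Unbiased bits from sources of weak randomness and probabilistic communication complexity}, SIAM J. Comput. 17 (1988), 230--261.

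\bibitem{GJ} J. B. Garnett and P. W. Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. 99 (1982), 351--371.

\bibitem{GPPR} D. Girela, J. \'A. Pel\'aez, F. P\'erez-Gonz\'alez and J. R\"atty\"a, \emph{Carleson measures for the Bloch space}, Integral Equations Operator Theory 61 (2008), 511--547.

\bibitem{HZ} B. Hu and X. Zhou, \emph{The $p$--Bloch--Carleson measure problem for $0<p<\infty$: A complete characterization via Carleson tents}, arXiv:2606.16760.

\bibitem{Mak} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. 1 (1990), 1--56.

\bibitem{PP} M. Paparizos and G. Psaromiligkos, \emph{Weighted Carleson embedding on product of trees in general dimension}, arXiv:2611.29082.

\bibitem{Seh} B. F. Sehba, \emph{Logarithmic Bloch spaces in the polydisc, endpoint results for Hankel operators and pointwise multipliers}, arXiv:1306.3826.

\bibitem{Tim} R. M. Timoney, \emph{Bloch functions in several complex variables, I}, Bull. London Math. Soc. 12 (1980), 241--267.

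\end{thebibliography}

\end{document}
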